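\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\T{\mathbb T}
\def\Hy{\mathbb H^2}
\def\Or{\mathcal O}
\def\Pl{\mathcal P}
\def\SLZ{\mathrm{SL}_2(\Z)}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{question}[lemma]{Question}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}{Question}
\renewcommand{\theques}{\Alph{ques}}
\newtheorem*{coro}{Corollary}

\title{Genus obstructions for positive Birkhoff sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the questions of Fried and Ghys on genus one Birkhoff sections have negative answers when the boundary is required to have constant sign. The least genus of such a section is unbounded among Anosov Reeb flows. For the geodesic flow on an orbifold of genus $g\ge2$ with $n$ cone points, none of order two, genus one can be reached exactly when $n\le 2g+6$. Some hyperbolic matrices never occur as first return maps for geodesic flows.
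\end{abstract}

This article is concerned with the genus of Birkhoff sections of 3-dimensional Anosov flows, when the orientation of their boundary is prescribed.

A \emph{Birkhoff section} is a compact immersed surface whose boundary covers finitely many periodic orbits, whose interior is embedded and transverse to the flow, and which meets all orbit segments of some fixed length. In an oriented manifold the flow orients the section, and each boundary component runs either with the flow or against it. The section is \emph{positive} if all of them run with the flow. For a Reeb flow, with the contact orientation, Stokes' formula shows that every section with boundary of constant sign is positive. Such sections are the pages of the rational open books adapted to the contact form. (For geodesic flows, \cite{De26} uses the opposite orientation and calls them negative.)

Fried~\cite{Fr} proved that transitive Anosov flows have Birkhoff sections, and asked whether genus one can always be reached; see \cite{Ts,BST} for recent progress. The classical genus one sections of geodesic flows are positive: those of Birkhoff~\cite{Bi} for surfaces, and those of Dehornoy~\cite{De12} for spheres with three or four cone points. Moreover, by Asaoka, Bonatti and Marty~\cite{ABM,Ma}, an Anosov flow with orientable foliations has a positive section exactly when it is orbit equivalent to the Reeb flow of a positive contact form. This suggests a signed form of Fried's question.

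\begin{ques}\label{Q:A}
Does every Anosov Reeb flow have a positive Birkhoff section of genus one, or at least of universally bounded genus?
\end{ques}

\begin{thm}\label{T:A}
For every integer $N$, there is an Anosov Reeb flow with orientable foliations that has a genus one Birkhoff section, but whose positive Birkhoff sections all have genus larger than~$N$.
\end{thm}

One may hope that geodesic flows behave better. Dehornoy~\cite{De26} constructed positive genus one sections for all hyperbolic orbifolds of genus $g$ with at most $2g+6$ cone points. His construction stops there, and he asked the following.

\begin{ques}[Dehornoy]\label{Q:B}
Does the geodesic flow on an orbifold of genus $g\ge1$ with more than $2g+6$ cone points have a positive Birkhoff section of genus one?
\end{ques}

\begin{thm}\label{T:B}
Let $\Or$ be a closed orientable hyperbolic 2-orbifold of genus $g\ge1$ with $n$ cone points. If its geodesic flow has a positive genus one Birkhoff section, then $n\le4g+16$. If moreover $g\ge2$ and no cone point has order~$2$, then $n\le 2g+6$.
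\end{thm}

In the latter case the bound of~\cite{De26} is thus the exact threshold. Theorem~\ref{T:B} also produces examples on hyperbolic manifolds.

\begin{coro}
Some Anosov Reeb flows on closed hyperbolic 3-manifolds have no positive Birkhoff section of genus one.
\end{coro}

The first return map on a genus one section determines a matrix $A\in\SLZ$ of trace larger than~$2$. It is conjugate to a positive word in $X=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $Y=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. Ghys asked which matrices arise from geodesic flows. All words in which one of the two letters appears at most four times are obtained in~\cite{De12}. If both signs are allowed on the boundary, a theorem of Minakawa (see~\cite{DS}) gives all matrices.

\begin{ques}[Ghys' question, with signs]\label{Q:C}
Is every matrix of trace larger than~$2$ the first return map on a positive genus one Birkhoff section for the geodesic flow of a hyperbolic 2-orbifold?
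\end{ques}

\begin{thm}\label{T:C}
Let $A$ be a word with $a$ letters $X$ and $b$ letters $Y$. If $A$ is such a first return map, then it is a product of at most $12+|a-b|$ conjugates of $X^{\pm1}$. In particular, for all large $k$, the matrix $(XY^2X^3Y^2)^k$ occurs for no orbifold.
\end{thm}

Theorem~\ref{T:A} comes from an elementary inequality between linking numbers, proved in Section~\ref{S:unbounded}. Theorems~\ref{T:B} and~\ref{T:C} are consequences of a four-dimensional statement.

\begin{prop}\label{P:D}
Let $\Or$ be a closed orientable hyperbolic 2-orbifold of genus $g$, with cone points of orders $p_1,\dots,p_n$. Assume that its geodesic flow has a positive genus one Birkhoff section, with first return map~$A$. Then some closed rational symplectic 4-manifold $W$ contains two disjoint configurations of symplectic surfaces, with transverse positive intersections:
\begin{enumerate}
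\item a cycle $D$ of spheres, Poincar\'e dual to $c_1(W)$, which is a resolution cycle of the cusp singularity whose link is the suitably oriented mapping torus of $A$;
\item a surface $C$ of genus $g$ and square $2g-2$, and $n$ disjoint chains of $p_i-1$ spheres of square $-2$, each chain meeting $C$ once, in its first sphere.
\end{enumerate}
\end{prop}

The idea is to read the surgery relating the geodesic flow to the suspension of $A$ as a symplectic cobordism. The relevant contact structure is not the canonical one, but the horizontal distribution, which is tangent to the flow and induces the opposite orientation. One end of the cobordism can then be filled and the other one capped. The number $2g+6$ appears as a form of Hartshorne's bound $4g+4$ on the self-intersection of a curve of genus $g\ge2$ in a rational surface~\cite{Ha}.

Let us add two remarks. First, several tools are borrowed. The surgery is that of Handel--Thurston, Goodman and Foulon--Hasselblatt~\cite{HT,Go,FH}, and its interpretation through contact structures tangent to the flow is due to Salmoiraghi and Hozoori~\cite{Sa,Ho}. The link between cusps and anticanonical cycles goes back to Looijenga~\cite{Lo}, and our use of the adjoint class follows Li and Zhang~\cite{LZ}. Second, all our obstructions use the sign condition and a fixed flow. They contradict neither Fried's original question nor the existence of low genus open books adapted to other contact forms.

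\section{Multiplicities and linking numbers}\label{S:prelim}

All manifolds and orbifolds are oriented, and all Anosov flows are transitive with orientable foliations. Unit tangent bundles carry the orientation of their canonical contact form. We refer to \cite{Fr,ABM} for the standard facts recalled here.

Let $S$ be a Birkhoff section for an Anosov flow on $M$, and $L$ a finite union of periodic orbits containing $\partial S$. Then $M\setminus L$ fibers over the circle with fiber $S\setminus L$. We call $u\in H^1(M\setminus L;\Z)$ the class of this fibration. For a periodic orbit $\gamma$, let $\mu_\gamma$ be its positive meridian and $\lambda_\gamma$ its push-off along the stable leaf. Set
\[ m(\gamma)=u(\mu_\gamma),\qquad \ell(\gamma)=u(\lambda_\gamma). \]
Then $\partial S=\sum m(\gamma)\gamma$, and $\ell(\gamma)\ge1$ for every periodic orbit. A boundary orbit carries $\gcd(m,\ell)$ components of $\partial S$, on which the stable foliation has $2\ell$ prongs in total. The Euler--Poincar\'e formula therefore reads
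\begin{equation}\label{E:genus}
2\,\mathrm{genus}(S)-2=\sum_{\gamma\subset L}\Big(\ell(\gamma)-\gcd\big(m(\gamma),\ell(\gamma)\big)\Big).
\end{equation}
All terms are non-negative, and $S$ has genus one exactly when $\ell$ always divides~$m$. If $T$ is a compact surface transverse to the flow, with boundary disjoint from $L$, then removing small discs around $T\cap L$ gives
\begin{equation}\label{E:stokes}
u(\partial T)=\sum_{x\in T\cap L}m(x),
\end{equation}
where $m(x)$ is the multiplicity of the orbit of $x$. Our obstructions only use $L$ and the fibration, so they are insensitive to orbit equivalence.

We call \emph{$k$-surgery} along $\gamma$ the Goodman--Fried surgery whose new meridian is $\mu_\gamma-k\lambda_\gamma$. It does not change the flow outside $\gamma$. Birkhoff sections before and after the surgery correspond to each other, with the same genus and the same numbers $\ell$, while $m(\gamma)$ becomes $m(\gamma)-k\ell(\gamma)$.

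For a geodesic flow, the unit vectors based on a closed geodesic and pointing to one of its sides form a \emph{Birkhoff annulus}. Its interior is transverse to the flow. Its oriented boundary is $\gamma+\bar\gamma$, the sum of the two lifts of the geodesic.

\begin{lemma}\label{L:reeb}
Let $\gamma_1,\dots,\gamma_r$ be periodic orbits of a geodesic flow. Assume that each lies in the boundary of a Birkhoff annulus whose interior meets none of them. Then, for every $k\ge0$, the $k$-surgery along all of them is orbit equivalent to the Reeb flow of a positive contact form.
\end{lemma}

\begin{proof}
Take a positive section of the geodesic flow, add many copies of the annuli, and resolve the intersections~\cite{Fr}. The result is a positive section. The numbers $\ell(\gamma_i)$ have not changed, and the $m(\gamma_i)$ are as large as we like. So this section remains positive after the surgery, and \cite{ABM,Ma} apply.
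\end{proof}

\section{The case of a reciprocal geodesic: unbounded genus}\label{S:unbounded}

In this section $\Or$ is a hyperbolic orbifold with at least two cone points, all of order~$2$, and $M=T^1\Or$. We call $h$ the periodic orbit that runs back and forth along an embedded geodesic segment joining two cone points. Thus $\bar h=h$. We call $\Phi_k$ the flow obtained by $k$-surgery along $h$.

\subsection{Invariant lines in the orbit space}

Identify $\partial\Hy$ with $\R/\Z$. The group $\pi_1(M)$ acts on $\R$ and commutes with integer translations. The orbit space of the geodesic flow in the universal cover $\widetilde M$ is the strip
\[ \Pl=\{(x,y)\in\R^2\mid x<y<x+1\}, \]
where $x$ is the backward endpoint and $y$ the forward one. The action on $\Pl$ is diagonal. Given $L$ and $u$ as in Section~\ref{S:prelim}, the lifts of $L$ form a closed discrete subset $\widetilde L$ of $\Pl$. Since $\widetilde M\to\Pl$ has contractible fibers, a path in $\Pl\setminus\widetilde L$ from a point to its image under $f\in\pi_1(M)$ defines a free homotopy class of loops in $M\setminus L$. In particular, an $f$-invariant line $c$ avoiding $\widetilde L$ defines a loop $c/f$.

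Let $p=(x_0,y_0)$ be a lift of a periodic orbit $\gamma$. Let $d$ be the generator of its stabilizer that moves the orbit forward. On $\R$, the points of $x_0+\Z$ are repelling for $d$ and those of $y_0+\Z$ are attracting. Every non-trivial element with a fixed point in $\R$ is a positive power of such a $d$. Four $d$-invariant quadrants meet at $p$. One of them is the \emph{lozenge}
\[ \Lambda_p=\{x_0<x<y_0<y<x_0+1\}, \]
made of the geodesics that cross $p$ from right to left. The two quadrants adjacent to it,
\[ \{x_0<x<y<y_0\}\quad\text{and}\quad\{y_0<y<x+1<x_0+1\}, \]
will be called the \emph{side quadrants}.

\begin{lemma}\label{L:quadrant}
{\rm(a)} The sum of $m$ over $(\widetilde L\cap\Lambda_p)/d$ equals $\ell(\gamma)+\ell(\bar\gamma)$.

{\rm(b)} Assume $m\ge0$ everywhere. Let $f=d^j$ with $j\ge1$, and let $c$ be an embedded $f$-invariant line in a side quadrant, avoiding $\widetilde L$. Then $u(c/f)>0$.
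\end{lemma}

\begin{proof}
The quotient $\Lambda_p/d$ is the interior of a Birkhoff annulus, so (a) follows from~\eqref{E:stokes}.

For (b), consider the region between $c$ and the two half-lines issued from $p$ that bound the quadrant. Remove a thin invariant neighbourhood of these half-lines. Modulo $f$, what remains lifts to an immersed annulus $T$ transverse to the flow, with boundary curves $c/f$ and $j\lambda_\gamma$. In a lozenge, the curve close to $p$ appears in the oriented boundary with a plus sign. Since $d$ turns around $p$ in opposite directions in adjacent quadrants, here $\partial T=c/f-j\lambda_\gamma$. By~\eqref{E:stokes}, $u(c/f)\ge j\ell(\gamma)>0$.
\end{proof}

To a lift $z\in\Hy$ of a cone point we associate the lift $s_z\in\pi_1(M)$ of the half-turn about $z$ whose square is the translation by $+1$. A path in $\Pl$ is \emph{increasing}, or \emph{decreasing}, if both its coordinates are.

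\begin{lemma}\label{L:uturn}
Let $\delta=(x,y)$ be a lift of a periodic orbit, with forward generator~$d$. If $z$ is strictly on the left of $\delta$, then $f=s_zd$ has a fixed point in $\Pl$, and every increasing path from $\delta$ to $f\delta=s_z\delta$ lies in a side quadrant at such a point. The same holds on the right, with $f=s_z^{-1}d$ and decreasing paths.
\end{lemma}

\begin{proof}
The second statement is the mirror image of the first one. Write $s=s_z$. The half-turn sends $\delta$ into its left half-plane, so $y<sx<sy<x+1$. On the interval $(y,x+1)$, the element $d$ moves points downward. Hence
\[ x<fx<f^2x=s\,d(sx)<s^2x=x+1. \]
So the image of $f$ in the orbifold group is neither trivial nor of order two, and is therefore hyperbolic. The translation number of $f$ is then an integer in $[0,\frac12]$, so $f$ has fixed points in $\R$. We have $x<y<fx<fy$. These four points thus lie in one interval $(x_0,y_0)$ between consecutive fixed points, on which $f$ moves points upward. The path lies in $\{x_0<x<y<y_0\}$.
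\end{proof}

\subsection{The genus of positive sections}

\begin{lemma}\label{L:main}
For $k\ge4$, every Birkhoff section of $\Phi_k$ whose boundary has constant sign has genus larger than $k/8$.
\end{lemma}

\begin{proof}
We regard the section $S$ as a section of the geodesic flow, and include $h$ in $L$. The hypothesis says that $m(h)-k\ell(h)$ and the numbers $m(\gamma)$, for $\gamma\ne h$, are all non-negative or all non-positive.

Fix a lift $h_0=(a,b)$ of $h$. Its lozenge $\Lambda$ has opposite corner $h_1=(b,a+1)$, another lift of $h$. As the segment is embedded, $\Lambda$ contains no lift of $h$. By Lemma~\ref{L:quadrant}(a), the multiplicities in $\Lambda$ add up to $2\ell(h)>0$ modulo its stabilizer. So the common sign is positive, and there is $\delta\in\widetilde L\cap\Lambda$, not a lift of $h$, with
\begin{equation}\label{E:two}
1\le m(\delta)\le2\ell(h),\qquad m(h)\ge k\ell(h).
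\end{equation}
Let $d$ be the forward generator of $\delta$. Among the lifts of cone points on the geodesic $h_0$, take the nearest one strictly on the left of $\delta$, and the nearest one strictly on its right. Call $s$ and $s'$ the associated elements. Both send $h_0$ to $h_1$. The element $ss'^{-1}$ is the $j$-th power of a generator of the stabilizer of $h_1$, with $|j|\le2$.

Choose increasing paths $\beta_-$ from $h_0$ to $\delta$ and $\beta_+$ from $\delta$ to $h_1$, whose interiors avoid $\widetilde L$. Set $f=sd$ and $f'=s'^{-1}d$. The path $\beta_+$ followed by $s\beta_-$ is increasing, and joins $\delta$ to $f\delta$. Its translates under $f$ form an embedded line $c$. Likewise $\beta_-$ followed by $s'^{-1}\beta_+$, both run backwards, is a decreasing path from $\delta$ to $f'\delta$. It generates an $f'$-invariant line $c'$. By Lemma~\ref{L:uturn}, each line lies in a side quadrant.

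These lines meet $\widetilde L$ only at lifts of $\delta$ and $h$. We make them avoid these points by small equivariant detours. For each line and each of the two orbits, we are free to pass on either side. Whatever the choices, Lemma~\ref{L:quadrant}(b) gives
\begin{equation}\label{E:pos}
u(c/f)+u(c'/f')>0.
\end{equation}

The two loops run along the images of $\beta_+$ and $\beta_-$ in opposite directions. Their sum is therefore homologous to $z_\delta+z_h$, where these two cycles lie in thin tubes around $\delta$ and $h$. Let us identify them.

Let $p_\pm\in\beta_\pm$ be close to $\delta$. The cycle $z_\delta$ is given by the detour of $c$, from $d^{-1}p_-$ to $p_+$, followed by the $d$-translate of the detour of $c'$, from $p_+$ to $dp_-$. If both detours use the same side quadrant, this path does not wind around $\delta$, and $z_\delta=2\lambda_\delta$. The two other choices give $2\lambda_\delta+\mu_\delta$ and $2\lambda_\delta-\mu_\delta$. We take the latter.

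Let $q_-\in\beta_-$ be close to $h_0$ and $q_+\in\beta_+$ close to $h_1$. The cycle $z_h$ is given by the detour of $c$ around $h_1$, from $q_+$ to $sq_-$, followed by the $s$-translate of the detour of $c'$ around $h_0$, from $sq_-$ to $ss'^{-1}q_+$. As before, we may arrange that $z_h=\pm j\lambda_h-\mu_h$.

Now \eqref{E:pos} gives $2\ell(\delta)-m(\delta)+2\ell(h)-m(h)>0$. By~\eqref{E:two},
\[ 2\ell(\delta)>m(\delta)+(k-2)\ell(h)\ge\tfrac k2\,m(\delta). \]
Finally \eqref{E:genus} yields $2\,\mathrm{genus}(S)-2\ge\ell(\delta)-m(\delta)>\frac k4-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:A}]
Let $\Or$ be a torus with two cone points of order~$2$. Its geodesic flow has a genus one section~\cite{De26}, hence so does $\Phi_k$. The interior of the Birkhoff annulus of $h$ is disjoint from $h$. So $\Phi_k$ is orbit equivalent to a Reeb flow by Lemma~\ref{L:reeb}. Apply Lemma~\ref{L:main} with $k$ large.
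\end{proof}

\section{The case of genus one: a rational surface}\label{S:rational}

Here we prove Proposition~\ref{P:D}. Let $M=T^1\Or$, and let $\gamma_1,\dots,\gamma_r$ be the boundary orbits of a positive genus one section. By~\eqref{E:genus}, the numbers $k_i=m(\gamma_i)/\ell(\gamma_i)$ are positive integers. The class $u$ vanishes on $\mu_{\gamma_i}-k_i\lambda_{\gamma_i}$. So the $k_i$-surgeries along the $\gamma_i$ turn $M$ into the mapping torus $N$ of~$A$.

\subsection{Two contact manifolds}

Let $Z$ be the geodesic vector field, $H$ the horizontal field moving to the left, and $V$ the generator of the rotation of the fibers. The dual coframe $(\alpha,\beta,\psi)$ satisfies $d\alpha=\psi\wedge\beta$ and $d\psi=\alpha\wedge\beta$. Hence $\psi\wedge d\psi=-\alpha\wedge d\alpha$, and $\xi=\ker\psi$ is a positive contact structure on $-M$. Modulo $Z$, a vector $aH+bV$ evolves under the flow by $\dot a=b$, $\dot b=a$.

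We say that a contact structure \emph{supports} an Anosov flow if it contains the flow direction and is transverse to both weak foliations. For instance, $\xi$ supports the geodesic flow. Such a structure is a line field in the normal bundle of the flow. Its sign determines the pair of quadrants, bounded by the stable and unstable directions, in which the line lies. In terms of the logarithm of its slope, the contact condition is an affine inequality. So the supporting structures of a given sign are isotopic, and their isotopy class is constant along a path of Anosov flows.

\begin{lemma}\label{L:shear}
The manifold $-N$ carries a smooth Anosov flow with a positive supporting contact structure $\xi'$. Outside arbitrarily small neighbourhoods of the $\gamma_i$, these coincide with the geodesic flow and with~$\xi$.
\end{lemma}

\begin{proof}
Consider the curves equidistant from the geodesic $\gamma_i$, on its left, at distances $\rho\in[\varepsilon,2\varepsilon]$. Their tangent lifts form an embedded annulus transverse to the flow, with coordinates $(\tau,\rho)$, where $\tau$ is arclength along $\gamma_i$. Its framing is $\lambda_{\gamma_i}$. Modulo $Z$, we have $\partial_\rho=H$ and $\partial_\tau=-\sinh\rho\;V$.

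Cut along this annulus, and glue its past side to its future side by $(\tau,\rho)\mapsto(\tau+\varphi(\rho),\rho)$. Here $\varphi$ is constant near both ends, and decreases from $0$ to $-k_i$ times the length of $\gamma_i$. The frame $(\partial_\tau,\partial_\rho,Z)$ is positive in $-M$. So, in terms of the positive meridian $\mu$ of $-M$, the new meridian is $\mu+k_i\lambda_{\gamma_i}$. This is the required slope, and the resulting manifold is $-N$.

Crossing the annulus fixes $V$ and sends $H$ to $H+cV$, with $c=-\varphi'\sinh\rho\ge0$. Thus the quadratic form $ab$ does not decrease at a crossing, and elsewhere its derivative is $a^2+b^2$. By the usual cone criterion~\cite{HT,FH}, the new flow is Anosov.

Seen in a flow box, the slope $b/a$ of the line defining $\xi$ strictly decreases with time. At the annulus it jumps from $c$ down to $0$, hence in the same direction. Smoothing the jump in a thin flow box gives a contact structure $\xi'$. The new unstable direction lies strictly between the images of $H$ and $V$, and the new stable direction lies in $\{ab<0\}$. So $\xi'$ supports the new flow.
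\end{proof}

\begin{lemma}\label{L:filling}
The contact manifold $(-N,\xi')$ has a strong symplectic filling $W_D$ that retracts onto a cycle $D$ of symplectic spheres, dual to $c_1(W_D)$. This cycle resolves the cusp singularity with link $-N$.
\end{lemma}

\begin{proof}
By Plante's theorem~\cite{Pl}, an Anosov flow on a torus bundle has a global cross-section. Up to a time change, it is thus the suspension of an Anosov diffeomorphism of $\T^2$. By Farrell and Gogolev~\cite{FG}, this diffeomorphism can be joined to a linear one through Anosov diffeomorphisms. So we may assume that the flow is the suspension of $A^{\pm1}$ and that $\xi'=\ker(e^tdq_1+e^{-t}dq_2)$, where $q_1,q_2$ are eigencoordinates with suitable signs.

The rest is Hirzebruch's resolution of a cusp~\cite{Hi}, in its symplectic form. The symplectization of $\xi'$ is $(\T^2\times Q)/A\subset T^*\T^2/A$, where $Q$ is an open quadrant bounded by eigenlines. Let $(v_j)_{j\in\Z}$ be the successive lattice points on the boundary of the convex hull of the non-zero lattice points of the dual quadrant. They satisfy
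\begin{equation}\label{E:fan}
v_{j-1}+v_{j+1}=d_jv_j,
\end{equation}
where the sequence $d_j\ge2$ is periodic and not identically~$2$. If a period has fewer than three terms, insert sums of consecutive vectors; this amounts to blowing up nodes. The toric symplectic cut along an $A$-invariant convex polygonal line in $Q$ with these normals replaces the negative end of the symplectization by a cycle $D$ of spheres. The form $d\log z_1\wedge d\log z_2$ is invariant under $A$, and shows that $D$ is dual to~$c_1$.
\end{proof}

\subsection{Closing up}

\begin{lemma}\label{L:cobordism}
There is a Weinstein cobordism $W_L$ from $(-N,\xi')$ to $(-M,\xi)$ with $c_1(W_L)=0$.
\end{lemma}

\begin{proof}
Each $\gamma_i$ is Legendrian for $\xi$, with contact framing $\lambda=\lambda_{\gamma_i}$. Let $U_i$ be a standard neighbourhood of it, and perform the modification of Lemma~\ref{L:shear} inside $U_i$. The new solid torus is tight by Lemma~\ref{L:filling}. Its meridian is $\mu+k_i\lambda$, and its boundary still has two dividing curves of slope $\lambda$. Tight structures with this boundary condition are unique, so we have performed the contact $(1/k_i)$-surgery on $\gamma_i$. This is undone by Legendrian surgery on $k_i$ push-offs of $\gamma_i$, taken near $\partial U_i$~\cite{DG}. Let $W_L$ be the trace of these Legendrian surgeries.

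The flow trivializes $\xi$, and $\gamma_i$ has rotation number zero in this trivialization. Hence so do its push-offs. Near them the two flows and the two contact structures agree. So the trivialization of $\xi'$ by the new flow extends over the handles.
\end{proof}

\begin{lemma}\label{L:cap}
The contact manifold $(-M,\xi)$ has a concave symplectic cap $W_\Or$ with $c_1(W_\Or)=0$, which retracts onto a configuration as in Proposition~\ref{P:D}(2).
\end{lemma}

\begin{proof}
The Reeb flow of $\psi$ is the rotation of the fibers. Cut the symplectization along this circle action and keep the part below the cut. We get a disc bundle in the cotangent orbibundle of $\Or$, with concave boundary and symplectic zero section. Over a cone point of order $p$, it is modelled on the quotient of $\mathbb C^2$ by $(z,w)\mapsto(\zeta z,\zeta^{-1}w)$, where $\zeta^p=1$. Resolve each such point symplectically by a chain of $p-1$ spheres of square $-2$. The proper transform $C$ of the zero section meets the first sphere once. The total space of a cotangent bundle has trivial canonical bundle and these resolutions are crepant, so $c_1=0$. Then $C^2=2g-2$ by adjunction.
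\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:D}]
After rescaling, the three pieces glue to a closed symplectic manifold $(W,\omega)$, with $W=W_D\cup W_L\cup W_\Or$. The restrictions $H^1(W_D;\Q)\to H^1(N;\Q)$ and $H^1(W_\Or;\Q)\to H^1(M;\Q)$ are onto. By Mayer--Vietoris, a class in $H^2(W;\Q)$ is therefore determined by its restrictions to the pieces. So $c_1(W)$ is rationally dual to $D$, and
\[ c_1(W)\cdot[\omega]=\int_D\omega>0. \]
By the theorem of Liu and Ohta--Ono~\cite{Liu,OO}, this inequality implies that $W$ is rational, or is a blow-up of a ruled surface. Suppose that it is ruled over a surface of positive genus. Then the fiber class would have intersection zero with every sphere, hence with $D$, whereas $c_1$ takes the value $2$ on it. So $W$ is rational. Its homology has no torsion, so the duality between $c_1(W)$ and $D$ holds over~$\Z$.
\end{proof}

\section{The case of many cone points}\label{S:cone}

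Let $(W,\omega)$ be given by Proposition~\ref{P:D}, with $g\ge1$. Let $K=-c_1(W)$, and identify homology with cohomology. We have $K^2=10-b_2(W)$ and $K\cdot C=0$. A class is \emph{exceptional} if it is represented by a symplectic sphere of square $-1$. We use three standard facts about rational symplectic 4-manifolds.

\begin{enumerate}
\item[(i)] Two classes of non-negative square and non-negative area have non-negative intersection. If both are non-zero and this intersection vanishes, they are positive multiples of each other.
\item[(ii)] For every tame almost complex structure, an exceptional class is represented by a union of holomorphic spheres.
\item[(iii)] Let $B$ be a class such that $B^2\ge K\cdot B$, the area of $K-B$ is negative, and $B\cdot e\ge-1$ for all exceptional $e$. Then $B$ is represented by a possibly empty disjoint union of embedded symplectic surfaces, each of which has non-negative square or is an exceptional sphere.
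\end{enumerate}
Fact (i) is the light cone lemma and (ii) follows from Gromov compactness. Fact (iii) combines the wall crossing formula with Taubes' theorem~\cite{Ta,LL}.

\subsection{The adjoint class}

Make $C$ holomorphic. It has positive genus, so (ii) gives $C\cdot e\ge0$ for every exceptional class $e$. Therefore (iii) applies to $B=K+C$, for which $B^2-K\cdot B=2g-2$. Write
\[ K+C=P+e_1+\dots+e_t, \]
where the $e_a$ are the exceptional components and $P$ is the sum of the others. The $e_a$ are orthogonal to each other and to $P$. Since $(K+C)\cdot e_a=-1$, they are orthogonal to $C$ as well. The class $P$ has non-negative square and area. We have $P\cdot C=2g-2$ and $P^2=K^2+2g-2+t$. So the orthogonal complement $H'$ of the $e_a$ in $H_2(W;\Z)$ has signature $(1,\mathrm{rank}\,H'-1)$, with
\begin{equation}\label{E:rank}
\mathrm{rank}\,H'=2g+8-P^2.
\end{equation}

Call \emph{root} the class of a symplectic sphere of square $-2$ that meets $C$ once, transversely and positively. Let $w'=w+\sum_a(w\cdot e_a)e_a$ be the orthogonal projection of a class $w$ to $H'$.

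\begin{lemma}\label{L:root}
A root $w$ is of one of the following two types.
\begin{itemize}
\item[(0)] $w'=w$ and $P\cdot w=1$.
\item[(1)] $w'=w+e_a$ for some $a$, $w'^2=-1$ and $P\cdot w=0$. We then say that $w$ \emph{uses} $e_a$.
\end{itemize}
\end{lemma}

\begin{proof}
Make both $C$ and the sphere holomorphic, and represent $e_a$ as in (ii). Since $C\cdot e_a=0$, all its components are disjoint from $C$. So the sphere is not one of them, and $c_a=w\cdot e_a\ge0$. Now $w'$ has positive area, and
\[ w'^2=-2+\sum_a c_a^2,\qquad P\cdot w'=P\cdot w=1-\sum_a c_a. \]
If $\sum c_a\ge2$, these two formulas contradict (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:B}]
The first sphere of the $i$-th chain gives a root $w_i$. Roots coming from different chains are orthogonal. So their projections have intersection $1$ if they use the same $e_a$, and $0$ otherwise. The Gram matrix of $w'_1,\dots,w'_n$ is thus block diagonal. Each block is either $(-2)$, or a matrix with $-1$ on the diagonal and $1$ elsewhere. The latter is invertible unless it has size two, in which case it has rank one. Hence $n\le2\,\mathrm{rank}\,H'\le4g+16$.

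Assume now that $g\ge2$, so that $P\ne0$, and that all orders are at least~$3$. Smoothing the intersection of the first two spheres of the $i$-th chain gives a second root $v_i$, with $v_i\cdot w_i=-1$.

We claim that two of these roots coming from different chains never use the same class $e=e_a$. Suppose that $x$ and $y$ do, and let $\tilde x$ be the other root in the chain of $x$. The class $F=x+y+2e$ has positive area, $F^2=0$ and $F\cdot P=0$. By (i), it is a positive multiple of $P$. But $F\cdot\tilde x=-1+2\,e\cdot\tilde x$. If $\tilde x$ does not use $e$, this number is negative while $P\cdot\tilde x\ge0$. If $\tilde x$ uses $e$, it is positive while $P\cdot\tilde x=0$. Both cases are impossible, which proves the claim. So the projections coming from different chains are orthogonal.

Suppose that, for some $i$, both $w_i$ and $v_i$ have type (0). They span a negative definite plane in $H'$. Adding one projection from each other chain gives a negative definite subspace of dimension $n+1$. By~\eqref{E:rank}, $n+1\le2g+7$.

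Otherwise each chain has a root of type (1). This gives $n$ pairwise orthogonal classes of square $-1$ in $H'\cap P^\perp$. If $P^2>0$, this lattice has rank at most $2g+6$. If $P^2=0$, it has rank $2g+7$ and contains $P$ in its radical. In all cases $n\le2g+6$.
\end{proof}

\subsection{Hyperbolic manifolds}

\begin{proof}[Proof of the Corollary]
Let $\Or$ be the torus $\R^2/5\Z^2$, with a cone point of order~$3$ at each of the $25$ integer points. Consider the five horizontal and five vertical circles with half-integer coordinates, oriented eastward and northward. In a hyperbolic metric with the symmetries of the grid, they are geodesics. They fill $\Or$, so the complement of their ten lifts in $T^1\Or$ is hyperbolic~\cite{CR}. By Thurston's Dehn filling theorem, the $k$-surgery along all of them is a flow on a hyperbolic manifold when $k$ is large.

Take the Birkhoff annuli pointing south along the horizontal circles, and west along the vertical ones. Their interiors avoid the ten orbits. By Lemma~\ref{L:reeb}, the surgered flow is orbit equivalent to the Reeb flow of a positive contact form. A positive genus one section for it would give one for the geodesic flow, since undoing the surgeries increases the multiplicities. This contradicts Theorem~\ref{T:B}, as $25>4+16$.
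\end{proof}

\section{First return maps}\label{S:return}

To a cycle of spheres of squares $-d_1,\dots,-d_r$ we associate the matrix and the integer
\[ \Pi=\prod_{j=1}^r\begin{pmatrix}0&-1\\1&d_j\end{pmatrix},\qquad \kappa=12+\sum_{j=1}^r(d_j-3). \]
Blowing up a node changes neither $\kappa$ nor the conjugacy class of $\Pi$. For the boundary of a toric surface, $\Pi$ is the identity and $\kappa=0$. Blowing up a smooth point of the cycle increases one $d_j$ by one. It thus increases $\kappa$ by one, and multiplies $\Pi$ by a conjugate of $X$.

\begin{proof}[Proof of Theorem~\ref{T:C}]
Let $(W,D)$ be given by Proposition~\ref{P:D}. By Li and Mak~\cite{LM}, this pair is deformation equivalent to a projective rational surface with an anticanonical cycle. By Gross, Hacking and Keel~\cite[Proposition~1.3]{GHK}, after blowing up nodes, such a pair is obtained from a toric pair by blowing up smooth points of the cycle. So $\Pi$ is a product of $\kappa$ conjugates of $X$.

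We compute $\Pi$ and $\kappa$ with the sequence of~\eqref{E:fan}. That relation shows that $\Pi$ is conjugate to $A^{\pm1}$ in $\mathrm{GL}_2(\Z)$. As in~\cite{De12}, the identity $\left(\begin{smallmatrix}0&-1\\1&d\end{smallmatrix}\right)=X^{-1}YX^{d-1}$ shows that $\Pi$ is conjugate to $\prod_jYX^{d_j-2}$. Up to cyclic permutation, reversal and exchange of the letters, this is the word of $A$. Hence $|\kappa-12|=|a-b|$, which proves the first statement.

For the second one, recall that $\mathrm{PSL}_2(\Z)$ acts on a trivalent tree, where the word of an element records the left and right turns along its axis. For a cyclic word $w$, let $\theta(w)$ be the number of occurrences of $XXX$ minus the number of occurrences of $YYY$. Reversing a path exchanges these two patterns, so $\theta$ is a homogeneous counting quasimorphism~\cite{EF}. It satisfies $|\theta|=1$ on the conjugates of $X^{\pm1}$. It is therefore bounded on products of at most twelve of them. The word $(XY^2X^3Y^2)^k$ has $a=b=4k$ and $\theta=k$. So it is not such a product when $k$ is large.
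\end{proof}

\section{Further questions}

The flows of Theorem~\ref{T:A} live on manifolds containing a Klein bottle, which is essential to the proof. On hyperbolic manifolds we have only excluded genus one.

\begin{question}
Is the least genus of a positive Birkhoff section unbounded among Anosov Reeb flows on closed hyperbolic 3-manifolds?
\end{question}

Theorem~\ref{T:B} leaves a gap between $2g+6$ and $4g+16$ for tori, and for orbifolds with cone points of order two. Plane cubics are the exception in Hartshorne's bound, which suggests that the torus with nine cone points deserves attention.

\begin{question}
In these remaining cases, which orbifolds have a positive genus one section?
\end{question}

Finally, Proposition~\ref{P:D} gives a necessary condition on the first return map, and we do not know whether it is sufficient.

\begin{question}
Assume that the resolution cycle of a cusp is an anticanonical cycle on a rational surface. Is its monodromy the first return map on a positive genus one section for some geodesic flow?
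\end{question}

\end{document}
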